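\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bzero}{{\boldsymbol 0}}
\newcommand{\binf}{{\boldsymbol\infty}}
\newcommand{\cS}{\mathcal S}

\title{Optimal stopping with truncated rank-dependent loss:\\ a short proof of the optimality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When an atom of the planar Poisson process is to be selected under a loss truncated at the initial rank $m$, only the $m$ lowest past scores matter. Gnedin and Carreira characterised the value function of this problem by a static integro-differential equation, and identified an optimal strategy. We derive their theorem in full from one identity, which turns any bounded solution of the equation into a formula for the expected loss of a strategy. The identity serves finite and empty initial histories alike. No embedded Markov chain, backward induction or contraction estimate is needed. We also show that the value for the empty history is attained if and only if the loss of a record is not constant.
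\end{abstract}

\section{Introduction}

Suppose that $n$ independent scores with a known continuous distribution are revealed one by one, and that one of them must be chosen at the moment it appears. The loss is determined by the ranks of the scores, a low rank being desirable. For fixed $n$ an optimal strategy exists and is given by backward induction \cite{RSC, GMal}. In the limit forms of the problem there is no first observation and no last one, so the optimality equation calls for a separate justification.

With {\it rank information} the observer sees only how each score compares with its predecessors. The limiting continuation value is then a function of time, governed by an ordinary differential equation \cite{GiSamuels, Mucci}. With {\it full information} the scores themselves are seen, the limit model is a planar Poisson process (PPP), and the continuation value depends on the past scores \cite{GnedinJAP}. This dependence is finite-dimensional if a score with $m$ or more smaller predecessors is never worth choosing. Examples are the choice of one of the $m$ best \cite{GM, GMal} and the truncations of Robbins' problem introduced in \cite{BF}.

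For a general loss of this kind Gnedin and Carreira \cite{GC} (Theorem~2.4) proved that the value function is the only bounded solution of an equation in the $m$ lowest scores, and that it is optimal to stop once the loss of acceptance does not exceed the continuation value. Their proof passes, by self-similarity and a first-arrival decomposition, to an embedded Markov chain. The problem with $k$ decisions is solved by backward induction, and the bound on $k$ is removed by a tail estimate. A contraction estimate, for the optimality operator and for the operators of all stationary strategies, gives uniform convergence of the iterates, uniqueness, and the loss of the candidate strategy. The empty history is handled by restarting at a small positive time. We know of no other proof of the whole statement. For losses depending on the final rank, the optimal strategy had been found in \cite{GnedinJAP} by appeal to the general theory of Markovian stopping \cite{Shiryaev}.

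The present note proves the same result, Theorem~\ref{thm:main} below, without any theorem on optimal stopping. We take an arbitrary bounded solution $w$ of the equation and add up its drift and jumps along a path of the PPP. This gives
$$
\text{expected loss}\;=\;\text{initial value of }w\;+\;\text{expected cost of the decisions disagreeing with }w .
$$
The last term is nonnegative, and it vanishes for the strategy which follows $w$. Hence $w$ is the value function, the solution is unique, and this strategy is optimal. Since nothing beyond boundedness and measurability is asked of $w$, a pointwise monotone limit is enough for existence.

The tools are not new. Verification through a compensated sum is a classical method in the control of point processes \cite{Bremaud, Davis}. The closest identity we know is due to Grau Ribas and S\'anchez Gal\'an \cite{GS} (Proposition~3), who use it to bound the value in Robbins' problem; see also the comparison method of \cite{GCRobbins}. In \cite{GS} the identity is deduced for the true value function from backward induction, whereas here it is proved for any solution and takes the place of backward induction. Monotone iteration appears in \cite{GC}, and Lange and Ralph \cite{LR} use it to avoid contraction arguments when the stopping opportunities are independent of the state process. The coupling in Lemma~\ref{lem:coupling} goes back to \cite{GnedinJAP}, and the calculus in Lemma~\ref{lem:ray}(ii) is essentially Step~5 of the proof in \cite{GC}.

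Section~\ref{sec:setting} describes the model and the equation. Section~\ref{sec:main} contains the identity and the theorem. In Section~\ref{sec:attain}, which is not needed for the theorem, the sufficient condition of \cite{GC} for attainment of the value is replaced by a necessary and sufficient one.

\section{The stopping problem in the planar Poisson process}\label{sec:setting}

\subsection{Strategies, histories and losses}
The model and the assumptions are those of \cite{GC}. Let $\Pi$ be a PPP of unit rate on $[0,1]\times[0,\infty)$, with the natural filtration $(\mathcal F_t)$. An atom $(t,z)$ is a score $z$ arriving at time $t$, and we write $\bar t=1-t$. A {\it strategy} is a stopping time $\tau$ whose value is the arrival time of an atom, or $1$ if nothing is selected. We disregard the null events of ties and of arrivals at the times $0$ and $1$; in particular $\tau>0$.

Fix $m\ge1$. The initial {\it history} is a vector $\bx$ with $0\le x_1\le\dots\le x_m\le\infty$. The finite histories form the set $\cS$, and $\binf=(\infty,\dots,\infty)$ is the empty history. The {\it initial rank} of an atom $(t,z)$ is
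\begin{equation}\label{eq:rank}
i=1+\#\{j:\ x_j<z\}+\#\{(t',z')\in\Pi:\ t'<t,\ z'<z\}.
\end{equation}
Selecting this atom costs $\ell_t:=Q(\bar tz,i)$, and selecting nothing costs $\ell_1:=Q_\infty$. The function $Q\ge0$ is nondecreasing in both arguments, not necessarily continuous, and
$$
Q(0+,1)<Q_\infty<\infty,\qquad Q(\xi,i)\ge Q_\infty\quad\text{for }i>m .
$$
The expected loss and the {\it value function} are $L_\bx(\tau)=\E\,\ell_\tau$ and $v(\bx)=\inf_\tau L_\bx(\tau)$.

Let $Y_t$ be the ordered vector of the $m$ lowest among $x_1,\dots,x_m$ and the scores arrived in $[0,t]$, and call $Z_t=\bar t\,Y_t$ the {\it state}. For $t>0$ both lie in $\cS$, whatever the initial history. For $\by\in\cS$ and $z<y_m$ put $i(\by,z)=1+\#\{j:y_j<z\}$, and let $\by\cup z$ be the ordered vector obtained by inserting $z$ and deleting $y_m$. An atom $(t,z)$ is {\it low} if $z<Y_{t-,m}$. A low atom has initial rank $i(Y_{t-},z)\le m$ and leads to $Y_t=Y_{t-}\cup z$. Any other atom leaves $Y$ unchanged and has $\ell_t\ge Q_\infty$. Only finitely many low atoms arrive after a time $\varepsilon>0$, because their scores are below $Y_{\varepsilon,m}$. For $\bx\in\cS$ this holds also with $\varepsilon=0$.

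Given a strategy $\tau$, we may follow it on the event $\{\ell_\tau<Q_\infty\}$ and select nothing otherwise. Therefore it suffices to consider {\it low strategies}, those which select only low atoms, and
\begin{equation}\label{eq:cap}
v(\bx)=\inf_\tau\E\min\{\ell_\tau,Q_\infty\}\in[0,Q_\infty],
\end{equation}
where the infimum is over all strategies.

\begin{lemma}\label{lem:coupling}
The function $v$ is nonincreasing in every component, infinite values included, and
$|v(\bx)-v(\bx')|\le Q_\infty\sum_j|x_j-x'_j|$ for $\bx,\bx'\in\cS$.
\end{lemma}
\begin{proof}
The set of strategies in (\ref{eq:cap}) does not depend on the history. Raising $\bx$ can only lower the ranks (\ref{eq:rank}), which gives the monotonicity. All ranks under $\bx$ and $\bx'$ agree unless some score falls between $x_j$ and $x'_j$ for some $j$, and this has probability at most $\sum_j|x_j-x'_j|$.
\end{proof}

\subsection{The equation along the rays}
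For a bounded Borel function $w$ on $\cS$ define
\begin{align*}
P[w](\bx)&=\int_0^{x_m}\min\big\{Q(\xi,i(\bx,\xi)),\ w(\bx\cup\xi)\big\}\,\dd\xi,\\
(Tw)(\bx)&=e^{-x_m}\Big(Q_\infty+\int_0^1e^{x_mr}\,\frac{P[w](r\bx)}{r}\,\dd r\Big).
\end{align*}
By a {\it solution} we mean a bounded Borel $w$ with $w=Tw$. The differential form of this equation is
\begin{equation}\label{eq:bellman}
\sum_{j=1}^m x_j\frac{\partial w(\bx)}{\partial x_j}+x_m\,w(\bx)=P[w](\bx),\qquad\bx\in\cS,
\end{equation}
in which the sum stands for the derivative of $s\mapsto w(s\bx)$ at $s=1$.

\begin{lemma}\label{lem:ray}
{\rm(i)} A solution exists.

{\rm(ii)} A bounded Borel $w$ is a solution if and only if it satisfies {\rm(\ref{eq:bellman})} and, for every $\by\in\cS$, the function $s\mapsto w(s\by)$ is continuously differentiable on $(0,\infty)$ and tends to $Q_\infty$ as $s\to0$. In that case $w(\bzero)=Q_\infty$ and
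\begin{equation}\label{eq:drift}
\frac{\dd}{\dd s}\,w(s\by)=\int_0^{y_m}\Big(\min\big\{Q(sz,i(\by,z)),\ w(s(\by\cup z))\big\}-w(s\by)\Big)\dd z,\qquad s>0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\by\in\cS$. Linear substitutions give, for $s>0$,
\begin{align}
p(s):=\frac{P[w](s\by)}{s}&=\int_0^{y_m}\min\big\{Q(sz,i(\by,z)),\ w(s(\by\cup z))\big\}\,\dd z,\label{eq:p}\\
e^{sy_m}(Tw)(s\by)&=Q_\infty+\int_0^se^{ry_m}p(r)\,\dd r,\label{eq:int}
\end{align}
and $|p|\le y_m\sup|w|$. By (\ref{eq:p}), equation (\ref{eq:drift}) is (\ref{eq:bellman}) at the point $s\by$, divided by $s$.

(i) The operator $T$ is monotone, and by (\ref{eq:int}) it preserves the class of Borel functions with values in $[0,Q_\infty]$. So the iterates $T^k0$ increase to a function of this class, which is a solution by monotone convergence.

(ii) If $w=Tw$, then (\ref{eq:int}) shows that $w$ is continuous along every ray, with the limit $Q_\infty=w(\bzero)$ at the origin. As $Q(\cdot,i)$ is monotone, the integrand in (\ref{eq:p}) is continuous at a given $s>0$ for all but countably many $z$. Thus $p$ is continuous by bounded convergence, and differentiating (\ref{eq:int}) gives (\ref{eq:drift}) with a continuous right side. Conversely, (\ref{eq:drift}) says that $(e^{sy_m}w(s\by))'=e^{sy_m}p(s)$, and integration over $(0,1]$ with the initial value $Q_\infty$ gives $w(\by)=(Tw)(\by)$.
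\end{proof}

\section{The loss of a strategy and the value function}\label{sec:main}

\subsection{The cost of disagreement}
We need the compensation formula for the PPP (\cite{JS}, Section~II.1). Let $H(t,z)$ be a random function which is {\it predictable}, that is, measurable in $(\omega,t,z)$ with respect to the $\sigma$-field generated by the sets $F\times(a,b]\times B$ with $F\in\mathcal F_a$ and $B$ bounded Borel. Every Borel function of $t$, $z$ and of the values at $t$ of left-continuous adapted processes is predictable. If $\E\iint|H|\,\dd z\,\dd t<\infty$, then
\begin{equation}\label{eq:comp}
M:=\sum_{(t,z)\in\Pi}H(t,z)-\int_0^1\!\!\int_0^\infty H(t,z)\,\dd z\,\dd t\quad\text{is integrable, and}\quad\E M=0 .
\end{equation}
Indeed, for the indicator of a generating set both terms have the mean $\P[F](b-a)|B|$, by independence of the increments of $\Pi$. These sets form a $\pi$-system, so the two means define the same $\sigma$-finite measure.

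Let $w$ be a solution and put $W_t=w(Z_t)$ for $0<t\le1$; note that $W_1=Q_\infty=\ell_1$. For a low strategy $\tau$ define
$$
D_\tau=(\ell_\tau-W_\tau)_++\sum_{0<t<\tau}(W_t-\ell_t)_+\ \ge\ 0,
$$
where, here and below, a sum over $t$ runs through the arrival times of low atoms. The first term charges the acceptance of an atom whose loss is above $W$, and the sum charges every rejection of an atom whose loss is below $W$.

\begin{lemma}\label{lem:identity}
Let $w$ be a solution and $\bx$ an initial history, finite or not, such that $W_t$ converges a.s.\ to a constant $W_{0+}$ as $t\to0$. Then for every low strategy $\tau$
\begin{equation}\label{eq:identity}
L_\bx(\tau)=W_{0+}+\E D_\tau .
\end{equation}
\end{lemma}
\begin{proof}
For $z<Y_{t-,m}$ let $h(t,z)$ be the integrand of (\ref{eq:drift}) at $s=\bar t$, $\by=Y_{t-}$, and put $h(t,z)=0$ for other $z$. Fix $\varepsilon\in(0,1)$. On $[\varepsilon,1]$ the process $Y$ is constant between finitely many low atoms. By Lemma~\ref{lem:ray}, between these atoms $W$ is continuous (also at $t=1$) and has the drift
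$$
\frac{\dd W_t}{\dd t}=-\int_0^\infty h(t,z)\,\dd z .
$$
At a low atom $(t,z)$ we have $h(t,z)=\min\{\ell_t,W_t\}-W_{t-}$, so the jump is
$$
W_t-W_{t-}=h(t,z)+(W_t-\ell_t)_+ .
$$
Adding up the drift and the jumps we obtain, on the event $\{\tau>\varepsilon\}$,
\begin{equation}\label{eq:path}
W_\tau=W_\varepsilon+\sum_{\varepsilon<t\le\tau}(W_t-\ell_t)_++M,
\end{equation}
where $M$ is given by (\ref{eq:comp}) with $H(t,z)=\mathbf 1\{\varepsilon<t\le\tau\}\,h(t,z)$. This $H$ is predictable, since the indicator and $Y_{t-}$ are adapted and left-continuous. Also $\iint|H|\,\dd z\,\dd t\le2Y_{\varepsilon,m}\sup|w|$, and $\E Y_{\varepsilon,m}\le m/\varepsilon$ because the scores arrived by time $\varepsilon$ form a Poisson process of rate $\varepsilon$. Hence $\E M=0$; moreover $M=0$ on $\{\tau\le\varepsilon\}$.

Now add $\ell_\tau-W_\tau=(\ell_\tau-W_\tau)_+-(W_\tau-\ell_\tau)_+$ to (\ref{eq:path}). The subtracted term cancels the summand with $t=\tau$ if $\tau<1$, and is zero if $\tau=1$. Therefore
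$$
\E[\ell_\tau;\,\tau>\varepsilon]=\E[W_\varepsilon;\,\tau>\varepsilon]+\E\Big[(\ell_\tau-W_\tau)_++\sum_{\varepsilon<t<\tau}(W_t-\ell_t)_+;\ \tau>\varepsilon\Big].
$$
Since $\tau>0$, letting $\varepsilon\to0$ gives (\ref{eq:identity}), by bounded convergence in the term with $W_\varepsilon$ and by monotone convergence in the other two.
\end{proof}

The rule which follows $w$ is
$$
\tau^w=\inf\{t:\ \text{a low atom arrives at }t\text{ and }\ell_t\le W_t\},\qquad\inf\varnothing=1 .
$$
Low atoms can accumulate only at time $0$. So if $\tau^w>0$ a.s., the infimum is attained whenever the set is nonempty, $\tau^w$ is a low strategy, and $D_{\tau^w}=0$ by definition.

\subsection{The optimality theorem}
The following is Theorem~2.4 of \cite{GC}. Only its last assertion involves the condition
\begin{equation}\label{eq:H}
q:=\lim_{\xi\to\infty}Q(\xi,1)\ \ge\ Q_\infty .
\end{equation}

\begin{theorem}\label{thm:main}
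{\rm(i)} On $\cS$ the value function is continuous, $0\le v\le Q_\infty$ and $v(\bzero)=Q_\infty$. For each $\bx\in\cS$ the map $s\mapsto v(s\bx)$ is of class $C^1$ on $(0,\infty)$, and $v$ satisfies {\rm(\ref{eq:bellman})}; equivalently, $v=Tv$.

{\rm(ii)} The only bounded solution of $w=Tw$ is $v$. In particular, if $w$ is bounded, continuous, of class $C^1$ along the rays, satisfies {\rm(\ref{eq:bellman})} and has $w(s\bx)\to Q_\infty$ as $s\to0$, then $w=v$.

{\rm(iii)} Let $\tau^*=\tau^v$. Thus $\tau^*$ stops at the first low atom $(t,z)$ such that
$$
Q\big(\xi,i(Z,\xi)\big)\le v(Z\cup\xi),\qquad\text{where }\xi=\bar tz,\ \ Z=Z_{t-}.
$$
Then $L_\bx(\tau^*)=v(\bx)$ for every $\bx\in\cS$.

{\rm(iv)} We have $v(\binf)=\lim_{c\to\infty}v(c,\dots,c)=\inf_\bx v(\bx)$. For the empty history $\tau^*$ is optimal provided that $\P[\tau^*>0]=1$, and this is the case under {\rm(\ref{eq:H})}.
\end{theorem}
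\begin{proof}
{\it Step 1} (a finite history). Let $w$ be any solution and let $\bx\in\cS$. There are finitely many low atoms, so $\tau^w>0$, and $W_t=w(\bar t\bx)$ for small $t$, whence $W_{0+}=w(\bx)$. By (\ref{eq:identity}), for every low strategy $\tau$,
$$
L_\bx(\tau)\ \ge\ w(\bx)\ =\ L_\bx(\tau^w).
$$
So $w=v$, and $\tau^w$ is optimal. As a solution exists, $v$ is the unique solution and (iii) holds. The remaining assertions of (i) and (ii) are contained in (\ref{eq:cap}) and Lemmas~\ref{lem:coupling} and \ref{lem:ray}(ii).

{\it Step 2} (the empty history). Put $v_*=\inf_{\cS}v$. By Lemma~\ref{lem:coupling}, $v(\binf)=\inf_\bx v(\bx)\le v_*$, and $v(\bx)\to v_*$ as $x_1\to\infty$ in $\cS$. For the empty history $Z_{t,1}\to\infty$ as $t\to0$, since only finitely many scores lie below any given level. Thus (\ref{eq:identity}) applies with $w=v$ and $W_{0+}=v_*$. It gives $v(\binf)\ge v_*$, hence equality, and $L_\binf(\tau^*)=v_*$ if $\tau^*>0$ a.s.

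An atom arriving at time $t$ has $\ell_t\ge Q(Z_{t,1},1)$. As $t\to0$ this bound tends to $q$, while $W_t\to v_*$. Consequently
\begin{equation}\label{eq:gap}
v_*<q\quad\text{implies}\quad\P[\tau^*>0]=1 .
\end{equation}
Finally, the constant $Q_\infty$ violates (\ref{eq:bellman}) at $\bx=(1,\dots,1)$, because $Q(0+,1)<Q_\infty$. So $v$ is not this constant, $v_*<Q_\infty$, and (\ref{eq:H}) yields $v_*<q$.
\end{proof}

\begin{remark}
Identity (\ref{eq:identity}) with $w=v$ describes all optimal low strategies, for a finite or the empty history: they are those with $D_\tau=0$ a.s. Such a strategy can depart from the prescription of $\tau^*$ only at atoms with $\ell_t=v(Z_t)$.
\end{remark}

\section{Attainment for the empty history}\label{sec:attain}
Remark~2.5 of \cite{GC} gives an example in which (\ref{eq:H}) fails and no strategy attains $v(\binf)$. In that example all {\it records}, the atoms of initial rank $1$, have the same loss. This turns out to be the only obstruction. We use the constant threshold strategy which appears in Step~6 of the proof in \cite{GC}, but with a high threshold instead of a low one.

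\begin{proposition}
For the empty history the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $Q(\cdot,1)$ is not constant on $(0,\infty)$;
\item[{\rm(b)}] $\P[\tau^*>0]=1$;
\item[{\rm(c)}] some strategy attains $v(\binf)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $q\in[0,\infty]$ be the limit in (\ref{eq:H}), now with no inequality assumed. Consider the strategy which stops at the first score below $b>0$. With probability $e^{-b}$ it selects nothing. Otherwise it selects a record whose score $z$ is uniform on $[0,b]$, at a loss of at most $Q(z,1)$. Hence, if $q<\infty$,
\begin{equation}\label{eq:level}
v(\binf)\ \le\ q+e^{-b}Q_\infty-\frac1b\int_0^b\big(q-Q(z,1)\big)\,\dd z .
\end{equation}

Assume (a). If $q<\infty$, the integral in (\ref{eq:level}) is positive and nondecreasing in $b$, so a large $b$ gives $v(\binf)<q$. For $q=\infty$ this inequality is obvious. Thus (b) follows from (\ref{eq:gap}). By Theorem~\ref{thm:main}(iv), (b) implies (c).

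Suppose that (a) fails. Then $q=Q(0+,1)<Q_\infty$, and letting $b\to\infty$ in (\ref{eq:level}) gives $v(\binf)\le q$. Any strategy $\tau$ has $\ell_\tau\ge q$ a.s., and $\P[\tau>t]>0$ for some $t\in(0,1)$. Given $\mathcal F_t$, with probability $e^{-Z_{t,m}}>0$ no low atom arrives after $t$. If this happens and $\tau>t$, then $\ell_\tau\ge Q_\infty>q$. So $L_\binf(\tau)>q\ge v(\binf)$, and (c) fails.
\end{proof}

\end{document}
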